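# On the multiplicity of a germ topologically equivalent to a cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use polar curves and integration with respect to the Euler characteristic to bound the multiplicity of a hypersurface germ from both sides in terms of its local monodromies. This gives a positive answer to Zariski's multiplicity question, in all dimensions, when one germ belongs to a large class of cones with non-isolated singularities and the other germ is arbitrary. The class contains the cones over all irreducible nodal hypersurfaces of degree at least 4.

## §1. Introduction

This note combines Lê's carousel ([13]) with localization of the Euler characteristic ([22], [7], [8]) in order to recover the multiplicity of a germ from its monodromies. Let $f:(\mathbb C^{n+1},0)\to(\mathbb C,0)$ be a reduced holomorphic germ of multiplicity $m\ge2$, with critical locus $\Sigma$ of dimension $s$. For $x\in\{f=0\}$, let $F_x$ be the Milnor fibre of $f$ at $x$, and put $F=F_0$. All monodromy operators are denoted by $h$, and homology has complex coefficients.

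**Definition.** Let $P$ be the monic polynomial of least degree such that $P(h)=0$ on $\widetilde H_*(F_x)$ for all $x\ne0$ near the origin, and let $k=\deg P$. The *threshold* of $f$ is
$$w(f)=(s+1)k+1 .$$

*Remark 1.* The threshold does not involve the number of components of $\Sigma$. It equals 3 for the cone over any nodal hypersurface.

Two reduced germs are *topologically equivalent* if a germ of homeomorphism of $(\mathbb C^{n+1},0)$ maps one zero set onto the other. Zariski ([23]) asked whether their multiplicities then coincide; see the survey [3]. The answer is positive for $\mu$-constant families of isolated singularities ([5]) and for topologically trivial deformations of homogeneous line singularities ([4]). Counterexamples for pairs of germs were announced in [16].

For a cone of degree $d$ with $\chi(F)\neq0$, A'Campo's formula ([2]) shows that an equivalent germ has multiplicity at most $d$, but it does not give the opposite inequality. The closest earlier result is due to Sampaio ([18]): two equivalent irreducible cones with $s\le2$ have the same degree. There both germs are homogeneous.

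We make no assumption on the second germ. We prove that *a germ equivalent to an irreducible cone $\{g=0\}$ with $s\le 2$ and of degree $d>w(g)$ has multiplicity $d$*. For $s=2$ we require that no singular curve of the projective hypersurface be rational of degree $\ge3$. These are Theorems 2 and 3. They follow from an inequality valid for every $s$ (Theorem 1).

## §2. Multiplicity of a germ via local monodromies

Let $u,v$ be generic linear forms, and let $f'=f|_{u=0}$, with Milnor fibre $F'$. We use the following standard facts ([10], [13], [14], [20]).

The Milnor fibration can be constructed in $\{|u|\le\delta\}\times B$ over $0<|f|\le\eta$, where $B$ is a small ball in $\{u=0\}$ and $\eta\ll\delta$ are small. There $(u,f)$ is a submersion on the boundary face given by $\partial B$. One may replace $B$ by $\{|v|\le\delta'\}\times B'$, where $B'$ is a ball in $\{u=v=0\}$ and $\delta\ll\delta'$ are small. Then $(u,v,f)$ is a submersion on the face given by $\partial B'$. At points $x\neq0$, the restriction of $f$ to $\{u=\mathrm{const}\}$ has the same Milnor fibre and monodromy as $f$, up to homotopy. In particular $w(f')\le w(f)$.

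The polar curve $\Gamma$ is the closure of the critical locus of $(u,f)$ outside $\{f=0\}$. It is reduced, and none of its branches is tangent to $\{u=0\}$. On each branch $|f|\asymp|u|^q$ for a rational number $q\ge m$, the *polar quotient* of the branch. Let $r_q$ be the sum of the orders of $u$ on the branches with quotient $q$. These branches give $qr_q$ Morse points of $u|_F$. The fibre $F$ is obtained from $F'$ by attaching $\sum qr_q$ cells of dimension $n$.

For $F=\{f=t\}$ with $|t|$ small and for $p>0$, put
$$F[p]=F\cap\{|u|\le|t|^{1/p}\}.$$

**Lemma 1.** *Let $q$ be the largest polar quotient of $f$, and let $0<p<q$ exceed all the other quotients. Suppose that $d>w(f)$ and that the eigenvalues of $h$ on the image of $H_n(F)$ in $W=H_n(F,F[p])$ are $d$-th roots of unity. Then $q\le d$.*

*Proof.* Write $q=a/b$ in lowest terms and put $r=r_q$. The critical points of $u|_F$ outside $F[p]$ are those on the branches with quotient $q$. Hence $\dim W=qr$.

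On each of these branches $u^a/f^b$ has a non-zero limit at the origin. Choose $\theta$ different from the arguments of these limits. The $a$ rays $\arg(u^a/t^b)=\theta$ cut the annulus $|t|^{1/p}\le|u|\le\delta$ into $a$ sectors, and they avoid the critical values for every value of $\arg t$. By excision, $W$ is a direct sum of $a$ subspaces, one for each sector. When $t$ makes a full turn, the rays rotate by $2\pi b/a$, so $h$ permutes the summands cyclically. Therefore:

(A) *The eigenvalues of $h$ on $W$, counted with multiplicity, form $r/b$ orbits of the group of $a$-th roots of unity.*

The cokernel of $H_n(F)\to W$ embeds in $\widetilde H_{n-1}(F[p])$. We claim:

(B) *The operator $P(h)^s$ on $\widetilde H_{n-1}(F[p])$ has rank at most $(sk+1)r$.*

Fix $u_0$ with $|u_0|=|t|^{1/p}$. Let $X=\{u=u_0,\ |f|\le\eta\}$ and $X_c=X\cap\{f=c\}$. The space $X$ is a small deformation of the Milnor tube of $f'$, so it is contractible. The space $F[p]$ is obtained from $X_t$ by attaching $n$-cells. Thus there is a surjection
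$$H_n(X,X_t)\cong\widetilde H_{n-1}(X_t)\longrightarrow\widetilde H_{n-1}(F[p]).$$
It commutes with the monodromy along the circle $|c|=|t|$.

Off $X_0$, the function $f|_X$ has $r$ Morse points with values inside this circle, and the remaining ones have values outside it. A distinguished system of paths gives $H_n(X,X_t)=V\oplus V'$. Here
$$V=H_n(X\cap\{|f|\le|t|\},\,X_t),$$
and $V'$ is spanned by thimbles over paths in $\{|c|\ge|t|\}$.

The spaces $\{f=c,\ |u|\le|c|^{1/p}\}$ form a locally trivial family over $0<|c|\le\eta$, because the hypersurface $|u|^p=|f|$ does not meet $\Gamma$ there. They contain $X_c$ when $|c|\ge|t|$. So each thimble of $V'$ lies in the total space of this family over its path, and that space retracts onto $F[p]$. Hence $V'$ maps to zero, and it suffices to prove the estimate (B) on $V$.

Take the path to $0$ as the first path inside the circle. Then $V=V_0\oplus V_1$, where $V_0$ is the contribution of the critical value $0$ and $\dim V_1=r$. The operator $h$ on $V$ is the product of the monodromy $h_0$ around $0$ and of $r$ Picard–Lefschetz transformations. Thus $\operatorname{rk}(h-h_0)\le r$.

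The subspace $V_0$ is invariant under $h_0$. It is dual to a hypercohomology group of $X_0$ with coefficients in the complex of vanishing cycles, whose stalks are $\widetilde H^*(F_x)$ with $x\ne0$. These stalks are concentrated in the $s$ degrees $n-s,\dots,n-1$ ([9]). The hypercohomology spectral sequence gives $P(h_0)^s=0$ on $V_0$. Hence $P(h_0)^s$ has rank at most $r$ on $V$. Finally, for suitable polynomials $R_i$,
$$P(h)^s-P(h_0)^s=\sum_{i=0}^{sk-1}h^i\,(h-h_0)\,R_i(h_0).$$
The right-hand side has rank at most $skr$. This proves (B).

By (B) and the hypothesis, at most $(sk+1)r$ eigenvalues of $h$ on $W$ are neither $d$-th roots of unity nor roots of $P$. Each orbit in (A) contains at most $\gcd(a,d)$ $d$-th roots of unity and at most $k$ roots of $P$. Therefore
$$a-\gcd(a,d)-k\le(sk+1)\,b .$$
If $q>d$, then $a-db$ is a positive multiple of $\gcd(a,d)$, and so $a-\gcd(a,d)\ge db$. It follows that $db\le k+(sk+1)b\le w(f)\,b$, a contradiction. ∎

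To apply Lemma 1 to sections of $f$, we need to know that the corresponding homology classes survive in $F$. Put $F'[p]=F'\cap\{|v|\le|t|^{1/p}\}$.

**Lemma 2.** *Let $n\ge2$. Suppose that all polar quotients of $f$ are at most $d$, and that the largest polar quotient $q'$ of $f'$ exceeds $d$. Then, for $p<q'$ close to $q'$, the image of $H_{n-1}(F')$ in $H_{n-1}(F',F'[p])$ is a subquotient of $H_{n-1}(F)$, compatibly with $h$.*

*Proof.* Let $S$ be the closure of the critical locus of $(u,v,f)$ outside $\{f=0\}$. It is empty or a surface finite over the $(u,v)$-plane, and it depends only on the pencil spanned by $u$ and $v$. The values of $f$ at the points of $S$ over $(u,v)$ are the roots of a polynomial
$$c^l+a_1(u,v)c^{l-1}+\dots+a_l(u,v),\qquad a_l\not\equiv0 .$$
Since $u$ is generic in the pencil, the initial forms of the non-zero $a_i$ do not vanish on the line $u=0$. So there is $\varepsilon>0$ such that $|a_i|\asymp|v|^{\operatorname{ord}a_i}$ for $|u|\le\varepsilon|v|$. By the Newton polygon, at the points of $S\cap\{|u|\le\varepsilon|v|\}$ one has $|f|\asymp|v|^e$, with $e$ in a fixed finite set.

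Take $p>d$ outside this set, and put $\rho=|t|^{1/p}$ and $G=F\cap\{|u|\le\varepsilon\rho\}$. For $|t|$ small, the faces $|v|=\rho$ and $|v|=\delta'$ of $G$ do not meet $S$. Hence $u$ is a submersion on them.

The critical points of $u|_F$ lie on $\Gamma$, at distance $O(|t|^{1/d})\ll\rho$ from the origin. It follows that $G$ is a deformation retract of $F$. It also follows that $u$ is a trivial fibration of $G\cap\{|v|\ge\rho\}$, together with its faces, over the disc $|u|\le\varepsilon\rho$. By excision,
$$H_{n-1}(F',F'[p])\cong H_{n-1}(G,\;G\cap\{|v|\le\rho\}).$$
Thus the map from $H_{n-1}(F')$ to this group factors through $H_{n-1}(G)\cong H_{n-1}(F)$. All these spaces form locally trivial families over the circle $|t|=\mathrm{const}$, so the maps commute with $h$. ∎

Choose generic linear coordinates $z_1,\dots,z_{n+1}$. Let $L_j$ be the intersection of $\{f=0\}$, in a small ball, with $\{z_1=\dots=z_{j-1}=0,\ z_j=\epsilon\}$, where $\epsilon\neq0$ is small. Put
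$$I_j(f)=(-1)^{n-j}\int_{L_j}\bigl(\chi(F_x)-1\bigr)\,d\chi .$$
This number vanishes for $j>s$.

**Theorem 1.** *Suppose that $d>w(f)$ and that all eigenvalues of $h$ on $H_*(F)$ are $d$-th roots of unity. Then $m\le d$ and*
$$(-1)^n\bigl(\chi(F)-1\bigr)+d\sum_{j=1}^{s}(d-1)^{j-1}I_j(f)\ \le\ (m-1)(d-1)^n. \tag{1}$$
*For every reduced homogeneous polynomial of degree $d$, the left-hand side of (1) equals $(d-1)^{n+1}$.*

*Proof.* Let $f^{(j)}$ be the restriction of $f$ to $z_1=\dots=z_j=0$, with Milnor fibre $F^{(j)}$. We show by induction that all polar quotients of $f^{(j)}$ are at most $d$, for $0\le j\le n-1$.

For $j=0$ this is Lemma 1. For $j\ge1$, the fibre $F$ is obtained from $F^{(j-1)}$ by attaching cells of dimension at least $n-j+2$. Hence $H_{n-j}(F^{(j-1)})\cong H_{n-j}(F)$. If $f^{(j)}$ had a quotient greater than $d$, then Lemma 2 applied to $f^{(j-1)}$ would give the hypothesis of Lemma 1 for $f^{(j)}$. This is a contradiction.

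The plane curve singularity $f^{(n-1)}$ has multiplicity $m$ and a non-empty polar curve. Therefore $m\le d$.

Put $\beta_j=(-1)^{n-j}(\chi(F^{(j)})-1)$, so that $\beta_n=m-1$. Counting the cells attached to $F'$, and computing $\chi(X)=1$ for the slice $X$ of Lemma 1, one gets
$$\beta_0+\beta_1=\sum qr_q,\qquad \beta_1=\sum r_q+I_1(f).$$
Since all $q\le d$, this gives $\beta_0+dI_1\le(d-1)\beta_1$. In the same way,
$$\beta_j+d\,I_{j+1}\le(d-1)\beta_{j+1}\qquad(0\le j\le n-1). \tag{2}$$
Multiplying (2) by $(d-1)^j$ and summing gives (1).

For a homogeneous polynomial the polar curves are unions of lines, so all quotients equal $d$. Then all the inequalities (2) are equalities. ∎

*Remark 2.* The equality for homogeneous polynomials is a form of Massey's formula for their Lê numbers ([14]). The symmetry (A) is a familiar feature of the carousel ([13], [21]). The new ingredients are the estimate (B) and its transfer to sections.

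*Remark 3.* Some lower bound on $d$ is needed in Theorem 1. Take $z_1^dz_2^d+z_3^d+\dots+z_{n+1}^d$ with $n\ge2$ and $d\ge3$. Its monodromy has order dividing $d$, and $|\chi(F)-1|=(d-1)^{n-1}$. But $I_1=2(d-1)^n$, so (1) fails.

## §3. Cones

Let $n\ge2$, let $g$ be an irreducible homogeneous polynomial of degree $d$ in $n+1$ variables, and let $Z=\{g=0\}\subset\mathbb{CP}^n$. Let $f$ be a reduced germ topologically equivalent to $g$.

The homeomorphism preserves the singular locus ([1], [10]) and its irreducible components, also locally ([6], Appendix). The smooth part of $\{g=0\}$ is connected, so the homeomorphism either preserves the orientations of all meridians or reverses them all. By Lê's theorem ([11]; see [18], §2, for this formulation), the Milnor fibres at corresponding points are then homotopy equivalent, and their monodromies are conjugate up to inversion.

Consequently $f$ and $g$ have the same numbers $s$, $k$ and $\chi(F)$, and corresponding functions $x\mapsto\chi(F_x)$. The eigenvalues of the monodromy of $f$ at the origin are $d$-th roots of unity. Theorem 1 now gives

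**Corollary 1.** *If $d>w(g)$ and $I_j(f)\ge I_j(g)$ for all $j$, then $f$ has multiplicity $d$. Moreover $I_j(f)=I_j(g)$, and the inequalities (2) for $f$ are equalities.*

Indeed, $(d-1)^{n+1}\le(m-1)(d-1)^n$ and $m\le d$.

### 3.1. Hypersurfaces with isolated singularities

Let $Z$ have only isolated singular points, with Milnor numbers $\mu_1,\dots,\mu_N$. Then $k$ is the degree of the minimal polynomial of the direct sum of their monodromy operators.

The critical locus of $f$ consists of $N$ branches $C_i$, with transversal Milnor numbers $\mu_i$. These branches are not known in advance to be smooth. In any case,
$$I_1(f)=\sum\mu_i\operatorname{mult}C_i\ \ge\ \sum\mu_i=I_1(g). \tag{3}$$
This proves

**Theorem 2.** *Let $Z\subset\mathbb{CP}^n$ be an irreducible hypersurface with isolated singularities, of degree $d>2k+1$. Then every reduced germ topologically equivalent to the cone over $Z$ has multiplicity $d$.*

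**Example.** The theorem applies in the following cases, whatever the dimension and the number of singular points:

1. nodes, for $d\ge4$ (for instance the Kummer quartic, the Barth sextic and Chmutov's hypersurfaces);
2. nodes and cusps $A_2$, for $d\ge8$;
3. ordinary $l$-fold points, for $d\ge2l+2$.

For any finite list of singularity types, it applies in all sufficiently large degrees.

### 3.2. Hypersurfaces singular along curves

Now let $\dim\operatorname{Sing}Z=1$, so that $s=2$ and $n\ge3$. Suppose that no component of $\operatorname{Sing}Z$ is a rational curve of degree $\ge3$.

For a two-dimensional component $Y$ of $\Sigma$, let $\mu_Y$ be the transversal Milnor number, and let $e_Y(x)$ be the number of local branches of $Y$ at $x$. For $x\neq0$ in $\{f=0\}$ put
$$\nu(x)=(-1)^{n-1}\bigl(\chi(F_x)-1\bigr)+\sum_Y\mu_Y\,e_Y(x).$$
The function $\nu$ vanishes at generic points of each $Y$. It is therefore supported on finitely many curve germs $C$, and takes a constant value $\nu_C$ on each of them. It is preserved by the homeomorphism.

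Moreover $\nu\ge0$. It is enough to check this for $g$. There $F_x$ is homotopy equivalent to the Milnor fibre of a local equation of $Z$, which is a germ in $n$ variables with critical locus of dimension at most one. So $F_x$ has reduced homology only in degrees $n-2$ and $n-1$, and Siersma's bound ([19]) gives $\dim\widetilde H_{n-2}(F_x)\le\sum\mu_Ye_Y(x)$.

Let $M_Y$ be the Milnor fibre of a generic linear form $u$ on the normalization $\widetilde Y$. Integrating $\nu$ over $L_1$ one obtains the first of the formulae below; the second is the definition of $I_2$:
$$I_1=\sum_C\nu_C\operatorname{mult}C-\sum_Y\mu_Y\,\chi(M_Y),\qquad I_2=\sum_Y\mu_Y\operatorname{mult}Y. \tag{4}$$

For $g$, the curves $C$ are lines. Each $Y$ is the cone over a projective curve, of degree $e$ and geometric genus $\gamma$, say. Then $\operatorname{mult}Y=e$ and $\chi(M_Y)=2-2\gamma-e$.

**Lemma 3.** *The corresponding component $Y$ of the critical locus of $f$ satisfies $\operatorname{mult}Y\ge e$ and $\chi(M_Y)\le2-2\gamma-e$.*

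*Proof.* The homeomorphism respects local branches, so it lifts to the normalizations. Thus $\widetilde Y$ has the same local fundamental group as the normalized cone. That cone has a resolution whose exceptional divisor is a single smooth curve $E$ of genus $\gamma$, with $E^2=-e$.

We claim that $\widetilde Y$ has such a resolution too. For $\gamma\ge1$ this follows from Neumann's theorem ([15]): the local fundamental group of a normal surface singularity determines its minimal good resolution graph, except for cyclic quotient and cusp singularities. For $\gamma=0$ we have $e\le2$, and the group has order $e$. Then $\widetilde Y$ is smooth or of type $A_1$ ([17]), and one blow-up gives the required resolution.

On this resolution write $\operatorname{div}u=aE+D$ with $a\ge1$. The strict transform $D$ is reduced, and $D\cdot E=ae$. If $aE+D'$ is the divisor of a second generic linear form, then
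$$\operatorname{mult}Y=D\cdot(aE+D')\ge a^2e\ge e .$$

The number $\chi(M_Y)$ is the integral over $E$ of the Euler characteristics of the local Milnor fibres of $u$ ([7]). At a point of $E\setminus D$ the integrand equals $a$.

At a point of $E\cap D$, let $i\ge1$ be the local intersection number and $\mu$ the Milnor number of $D$. By A'Campo's formula ([2]), the integrand is an affine function of $a$. Its constant term is $1-\mu-i$, the Euler characteristic of the Milnor fibre of $D$ with its $i$ points on $E$ removed. Its value for $a=1$ is $1-\mu(E\cup D)=2-\mu-2i$. So it equals
$$(1-\mu-i)+a(1-i)\le a(1-i).$$
Summing, we get $\chi(M_Y)\le a(2-2\gamma-ae)$. It remains to note that
$$a(2-2\gamma-ae)-(2-2\gamma-e)=(a-1)\bigl(2-2\gamma-(a+1)e\bigr)\le0 .\qquad∎$$

By (4), Lemma 3 and the inequality $\nu_C\ge0$, one has $I_j(f)\ge I_j(g)$ for $j=1,2$. Corollary 1 yields

**Theorem 3.** *Let $Z\subset\mathbb{CP}^n$ be an irreducible hypersurface of degree $d>3k+1$. Suppose that its singular locus has dimension one and that no component of it is a rational curve of degree $\ge3$. Then every reduced germ topologically equivalent to the cone over $Z$ has multiplicity $d$.*

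**Example.** Let $Z\subset\mathbb{CP}^3$ have ordinary singularities, as a generic projection of a smooth surface does. The monodromy is $1$ at double and triple points, and $-1$ at pinch points. Hence $k\le2$. Under the stated condition on the double curve, Theorem 3 applies for all $d\ge8$.

*Remark 4.* We do not know whether the bounds on $d$ in Theorems 2 and 3, or the condition on rational curves, can be dropped.

## §4. On the tangent cone of an equivalent germ

Zariski also asked whether the topological type of a germ determines the topology of its projectivized tangent cone ([23]). In the situation of 3.1, the equalities in Corollary 1 determine the number of singular points of that hypersurface and their Milnor numbers.

**Theorem 4.** *Under the hypotheses of Theorem 2, let $f$ be topologically equivalent to the cone over $Z$, and let $Z_f\subset\mathbb{CP}^n$ be defined by the initial form of $f$. Then the branches $C_1,\dots,C_N$ are smooth and have distinct tangent lines. These lines are exactly the singular points of $Z_f$, and their Milnor numbers on $Z_f$ are $\mu_1,\dots,\mu_N$.*

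*Proof.* Equality in (3) shows that the $C_i$ are smooth. Equality in (2) shows that $f'$, an isolated singularity of multiplicity $d$ in $n$ variables, has Milnor number $(d-1)^n$. So its initial form has an isolated critical point. Hence $Z_f$ has only isolated singularities. Let $\tau$ be the sum of their Milnor numbers.

By [2], the Lefschetz number of $h^d$ on $F$ equals the Euler characteristic of the Milnor fibre of the initial form of $f$. Since $h^d$ is unipotent, it also equals $\chi(F)$. Applying the last assertion of Theorem 1 to this initial form and to $g$, one gets $\tau=\sum\mu_i$.

The family $u^{-d}f(u,uy_1,\dots,uy_n)$ is a deformation, with parameter $u$, of the affine equation of $Z_f$. Each $C_i$ gives a singular point with Milnor number $\mu_i$ on the zero level of this deformation. As $u\to0$, this point tends to the tangent direction of $C_i$.

By semicontinuity and the equality $\tau=\sum\mu_i$, the Milnor number of each singular point of $Z_f$ equals the sum of the $\mu_i$ of the points tending to it. A deformation of an isolated singularity whose critical points all lie on one level has only one critical point ([12]). So exactly one branch tends to each singular point of $Z_f$. ∎

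**Corollary 2.** *If a reduced germ is topologically equivalent to the cone over an irreducible hypersurface of degree $d\ge4$ whose only singularities are $N$ nodes, then its projectivized tangent cone is again a hypersurface of degree $d$ whose only singularities are $N$ nodes.*
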